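\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\one{\mathbf{1}}
\newcommand\AB{\mathcal{AB}}
\newcommand\AK{\mathcal{AK}}
\newcommand\cB{\mathcal{B}}
\newcommand\cK{\mathcal{K}}
\newcommand\cG{\mathcal{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\bO{\mathbf{O}}
\newcommand\fg{\mathfrak{g}}
\newcommand\ev{\mathrm{ev}}
\newcommand\coev{\mathrm{coev}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\OSp}{OSp}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
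\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title{Tensor ideals in the affine Brauer and Kauffman categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the two-sided tensor ideals of the affine Brauer category in characteristic zero, and of the complex affine Kauffman category when $q$ is not a root of unity. This determines all systems of relations that can hold throughout a categorical action. In the Brauer case, every ideal is generated by dotless diagrams. The Kauffman case is different. The category is simple unless $t=\pm q^N$, and then its nonzero ideals are indexed by $\N\times\N$. They are described by the minors of two explicit matrices of bubbles, and the nonzero prime ideals correspond to the connected components of the orthosymplectic supergroups.
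\end{abstract}

\maketitle

%=====================
\section{Introduction}
%=====================

The \emph{affine Brauer category} $\AB$ of \cite{RS19} and the \emph{affine Kauffman category} $\AK=\AK(z,t)$ of \cite{GRS22} are the monoidal categories that govern translation functors in types $B$, $C$ and $D$. They are obtained from the Brauer category $\cB$ and the Kauffman skein category $\cK$ by adjoining an endomorphism of the generating object, the \emph{dot}. Closed dotted loops are called \emph{bubbles}. Modules over orthosymplectic Lie superalgebras, over quantum groups of classical type, and over cyclotomic BMW algebras all give categorical actions of $\AB$ or $\AK$. Such actions have recently been related to $2$-representations of categorified iquantum groups; see \cite{BSW26,GRS26}.

A basic problem is to decide which relations can hold in a categorical action. Savage and Webster \cite{SW24} studied relations that hold at a single object $L$ with $\End(L)=\kk$. They proved that the minimal polynomial of the dot at $L$ determines all of the bubbles at $L$. In this paper we consider the relations that hold at \emph{every} object. These form a two-sided tensor ideal, and every tensor ideal arises in this way. The tensor ideals of $\cB$ in characteristic zero were classified by Coulembier \cite{Cou18}. When the loop value $\delta$ is an integer, the nonzero proper ones form a chain, consisting of the kernels of the functors to representations of $\OSp(m|2n)$, $m-2n=\delta$. We know of no earlier classification for $\AB$ or $\AK$, where the morphism spaces are infinite dimensional and the bubbles generate a polynomial ring in infinitely many variables.

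For $\AB$, the answer is as simple as it could be. Theorem~\ref{thm:brauer} states that, over any $\Q$-algebra, the tensor ideals of $\AB$ are generated by dotless morphisms and are in bijection with those of $\cB$. The proof is short, and uses a diagrammatic Euler operator.

Most of the paper concerns $\AK$, where there is no Euler operator and the analogous statement is false. We work over $\C$, with $z=q-q^{-1}$ and $q$ not a root of unity. If $t\notin\pm q^{\Z}$, then $\AK$ has no nonzero proper tensor ideal (Theorem~\ref{thm:generic}). In the remaining cases we may assume that $t=q^{\delta-1}$ with $\delta\in\Z$. Let $\bO(u)$ be the bubble generating function of \cite{SW24}, recalled in \eqref{eq:O} below. Define new generators $h_1,h_2,\dotsc$ of the ring of bubbles by
\begin{equation}\label{eq:H}
    \bO(u)=t\,\frac{u+q}{u+q^{-1}}\,\frac{H(qu^{-1})}{H(q^{-1}u^{-1})},
    \qquad H(w)=1+\sum_{n\ge1}h_nw^n .
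\end{equation}
Put $h_0=1$ and $h_n=0$ for $n<0$, and form two infinite matrices $A^+$ and $A^-$ with entries
\begin{equation}\label{eq:A}
    A^{\pm}_{n,j}=h_{n+j}-h_{n-j}\pm\left(h_{-\delta-n+j}-h_{-\delta-n-j}\right),
    \qquad n\in\Z,\ j\ge1 .
\end{equation}
Let $I^\pm_a$ be the tensor ideal generated by the $a\times a$ minors of $A^\pm$. Our main result, Theorem~\ref{thm:main}, is that the nonzero tensor ideals of $\AK$ are exactly the pairwise distinct ideals
\[
    I^+_a\cap I^-_b,\qquad
    a\ge\max\left(0,\left\lfloor\tfrac{\delta}{2}\right\rfloor\right),\quad
    b\ge\max\left(0,\left\lfloor\tfrac{\delta-1}{2}\right\rfloor\right).
\]
Thus the chain of ideals of $\cK$ is replaced by a two-dimensional lattice. The nonzero prime ideals are the proper ideals among the $I^\pm_a$. There is one for each connected component of each supergroup $\OSp(m|2n)$ with $m-2n=\delta$.

Several consequences follow. Every tensor ideal of $\AK$ is generated by a single polynomial in the bubbles. An action of $\AB$ or $\AK$ is faithful as soon as it is faithful on dotless diagrams. In particular, each nonzero cyclotomic quotient already detects every nonzero morphism, once the loop value is fixed. An unfaithful action of $\AK$ splits canonically into two parts, indexed by a sign. We also obtain second fundamental theorems for both affine categories (Corollaries~\ref{cor:brauer} and~\ref{cor:sft}).

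The proof for $\AK$ has three parts. In Section~\ref{sec:AK}, we use the Knizhnik--Zamolodchikov associator, at the given complex value of $q$, to identify tensor ideals with differential ideals of trace identities for an orthogonal matrix. In Section~\ref{sec:bubbles}, we find all possibilities for the bubbles in such an ideal by a computation in Fock space. In Section~\ref{sec:detect}, we prove that an ideal is determined by its bubbles, by turning a subquotient into a $D$-module on a supergroup. We make no claims in positive characteristic or at roots of unity.

%=================================================
\section{The affine Brauer category\label{sec:AB}}
%=================================================

In this section we classify the tensor ideals of $\AB$. We work over a commutative $\Q$-algebra $\kk$. Throughout the paper, \emph{tensor ideal} means two-sided tensor ideal, and $\langle S\rangle$ is the tensor ideal generated by $S$. We write $V$ for the generating object of each of our categories, and we take $0\in\N$. Passing to additive or Karoubi envelopes does not change the set of tensor ideals, and we do so freely.

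The category $\AB$ is generated by $V$ and morphisms $\ev$, $\coev$, $\sigma$, $x$, called the cap, cup, crossing and dot. The first three satisfy the relations of the Brauer category. Writing $e=\coev\circ\ev$, the remaining relations are
\begin{equation}\label{eq:AB}
    (x\otimes1)\sigma-\sigma(1\otimes x)=1-e,\qquad
    \ev\circ(x\otimes1)=-\ev\circ(1\otimes x).
\end{equation}
The dotless subcategory $\cB$ is the Brauer category over $\kk[\omega_0]$, where $\omega_0=\ev\circ\coev$. Its symmetry is denoted by $\sigma_{X,Y}$. For tensor powers $X,Y$ of $V$, let
\[
    \Omega_{X,Y}=\sum_{i,j}(\sigma_{ij}-e_{ij})\in\End_\cB(X\otimes Y),
\]
where $i$ runs over the strands of $X$ and $j$ over those of $Y$. This is natural in $X$ and $Y$. The category $\AB$ acts on $\cB$, with the dot acting on $V\otimes X$ as $\frac{\omega_0-1}{2}+\Omega_{V,X}$; see \cite{Naz96,RS19}. Evaluation at $\one$ gives a linear functor $\pi\colon\AB\to\cB$ that is the identity on $\cB$.

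For $f\colon X\to Y$ in $\AB$, define
\[
    Df=(f\otimes1_V)\sigma_{V,X}-\sigma_{V,Y}(1_V\otimes f),\qquad
    Ef=\tr_V\big((1_Y\otimes x)\circ Df\circ\sigma_{X,V}\big),
\]
where $\tr_V$ closes the rightmost strand. Let $F_d$ be the span of the diagrams with at most $d$ dots.

\begin{lem}\label{lem:euler}
If $f\in F_d$, then $Df\in F_{d-1}$ and $Ef-2df\in F_{d-1}$.
\end{lem}

\begin{proof}
We may assume that $f$ is a diagram with $d$ dots. The morphism $Df$ measures the effect of sliding an extra strand across $f$. This strand slides freely past cups, caps and crossings, and $Dx=1-e$ by \eqref{eq:AB}. So $Df$ is a sum over the dots of $f$, in which that dot is replaced by a copy of $1-e$ joining its strand to the extra one. This proves the first claim.

In $Ef$, the extra strand is closed up through one new dot. Modulo $F_{d-1}$, dots slide through crossings, and they change sign at cups and caps. The term $1$ splices the closed strand into the place of the old dot, giving back $f$. The term $e$ splices it in with the opposite direction, giving $-f$. So each dot contributes $2f$.
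\end{proof}

\begin{theo}\label{thm:brauer}
The maps $I\mapsto I\cap\cB$ and $J\mapsto\langle J\rangle$ are mutually inverse bijections between the tensor ideals of $\AB$ and those of $\cB$.
\end{theo}

\begin{proof}
Let $I$ be a tensor ideal of $\AB$ and let $f\in I\cap F_d$ with $d>0$. By Lemma~\ref{lem:euler}, both $Df$ and $Ef-2df$ lie in $I\cap F_{d-1}$. Since $Ef\in\langle Df\rangle$, we get $f\in\langle I\cap F_{d-1}\rangle$. By induction, $I=\langle I\cap\cB\rangle$.

If $J$ is a tensor ideal of $\cB$, then $\langle J\rangle$ is spanned by composites $a\circ j\circ b$ with $j\in J$. Applying $\pi$ shows that $\langle J\rangle\cap\cB=J$.
\end{proof}

From now on $\kk=\C$. For $\delta\in\C$, let $\AB_\delta$ and $\cB_\delta$ be the quotients by $\omega_0-\delta$. For $\delta\in\Z$, put
\[
    \mathbb{M}=\{m\in\N: m\ge\delta,\ m\equiv\delta \bmod 2\},\qquad
    G_m=\OSp(m|m-\delta)\quad(m\in\mathbb{M}).
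\]
Let $\Rep G_m$ be the category of finite-dimensional representations on which $\operatorname{diag}(1|{-1})$ acts as the parity operator. Let $J_m$ be the kernel of the symmetric monoidal functor $\cB_\delta\to\Rep G_m$ that sends $V$ to the natural module. We use the following known results.

\begin{theo}[{\cite{LZ17}, \cite[\S7]{Cou18}}]\label{thm:known}
If $\delta\notin\Z$, then $\cB_\delta$ has no nonzero proper tensor ideal. If $\delta\in\Z$, then the functors $\cB_\delta\to\Rep G_m$ are full, $J_m\supsetneq J_{m+2}$, and the $J_m$ are exactly the nonzero proper tensor ideals of $\cB_\delta$. In particular, $\bigcap_mJ_m=0$.
\end{theo}

The category $\AB_\delta$ acts on $\mathfrak{osp}(m|m-\delta)$-modules, with $V$ acting by tensor product with the natural module; see \cite{RS19,LZ24}. The dotless part of the kernel of this action is $J_m$. Theorem~\ref{thm:brauer} therefore gives the following.

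\begin{cor}\label{cor:brauer}
If $\delta\notin\Z$, then $\AB_\delta$ has no nonzero proper tensor ideal. If $\delta\in\Z$, its nonzero proper tensor ideals are the $\langle J_m\rangle$, $m\in\mathbb{M}$, and $\langle J_m\rangle$ is the kernel of the action on $\mathfrak{osp}(m|m-\delta)$-modules.
\end{cor}

%===================================================
\section{The affine Kauffman category\label{sec:AK}}
%===================================================

In this section we treat generic $t$, and translate the problem for the remaining $t$ into classical invariant theory. For the rest of the paper, $q\in\C^\times$ is not a root of unity, $z=q-q^{-1}$, and $t\in\C^\times$.

\subsection{Tensor ideals and the solid torus}

We follow the conventions of \cite[\S3]{SW24}. The category $\cK$ is the category of framed unoriented tangles modulo the relations
\begin{equation}\label{eq:K}
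    R-R^{-1}=z(1-e),\qquad \ev\circ R=t^{-1}\ev,\qquad
    \ev\circ\coev=\frac{t-t^{-1}}{z}+1,
\end{equation}
where $R$ is the positive crossing. The category $\AK$ has in addition an invertible dot $x$, with $x\otimes1=R(1\otimes x)R$ and $\ev\circ(x\otimes x)=\ev$. If $\omega_r$ is the bubble with $r$ dots on its right side, then
\begin{equation}\label{eq:O}
    \bO(u)=\frac{(t^{-1}-z)u^2-t^{-1}+z(u^2-1)\sum_{r\ge0}\omega_ru^{-r}}{u^2-zu-1}.
\end{equation}

By \cite{MS21}, $\AK$ is the Kauffman skein category of the annulus, and it is isomorphic to the horizontal trace of $\cK$. The tensor product is given by nesting annuli. The dot carries a strand once around the hole. If the hole is filled by an object $X$ of $\cK$, then the dot acts on $V\otimes X$ as $t$ times the double braiding.

Thus morphisms are skeins in a solid torus, whose endpoints we place in a disc on the boundary. Cutting along a meridian disc gives
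\begin{equation}\label{eq:coend}
    \Hom_\AK(X,Y)=\int^{Z\in\cK}\Hom_\cK(X\otimes Z,Y\otimes Z).
\end{equation}
Every morphism has the form $[\varphi]$ for some $\varphi\colon X\otimes Z\to Y\otimes Z$, where $Z$ is a direct sum of tensor powers of $V$. It is obtained by closing $Z$ around the annulus. We call $Z$ the \emph{cable}.

\begin{lem}\label{lem:moves}
A family $I$ of subspaces of the spaces \eqref{eq:coend} is a tensor ideal if and only if, whenever $[\varphi]\in I$, each of the following also represents an element of $I$:
\begin{enumerate}
    \item $(g\otimes1_Z)(1_W\otimes\varphi)(g'\otimes1_Z)$, for an object $W$ and morphisms $g,g'$ of $\cK$;
    \item $\alpha\varphi\beta$, where $\alpha$ (resp.\ $\beta$) is a linear combination of pure braids on the strands of $Y$ (resp.\ $X$) and $Z$, with $Z$ treated as one strand;
    \item $\varphi$ itself, with cable $W\otimes Z$, if $X=X'\otimes W$ and $Y=Y'\otimes W$.
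\end{enumerate}
\end{lem}

\begin{proof}
The ideal $\langle f\rangle$ is spanned by the morphisms $g(1\otimes f\otimes1)g'$. These are the skeins obtained by gluing to $f$ a tangle in a collar of the boundary torus. Such a tangle can be built from tangles lying over the marked disc, arcs parallel to a meridian, and arcs parallel to a longitude. Tangles over the disc give (a). A strand following the boundary of the cutting disc encircles the cable, and such strands, together with (a), give (b). Joining two endpoints by a longitudinal arc gives (c).
\end{proof}

\subsection{Generic parameters}

Suppose $t\notin\pm q^\Z$. We recall some facts from \cite{Wen90,BB01}. The Karoubi envelope of $\cK$ is semisimple, and its simple objects are indexed by partitions and have nonzero dimension. The object $V\otimes\nu$ is the direct sum of the partitions $\nu'$ obtained by adding or removing one box. The double braiding acts on $\nu'$ by $y_{\nu'}=q^{2c}$ if a box of content $c$ is added, and by $y_{\nu'}=t^{-2}q^{-2c}$ if it is removed. For fixed $\nu$, these scalars are distinct.

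\begin{theo}\label{thm:generic}
If $t\notin\pm q^\Z$, then $\AK$ has no nonzero proper tensor ideal.
\end{theo}

\begin{proof}
Here \eqref{eq:coend} is the direct sum over partitions $\nu$ of the spaces $\Hom_\cK(X\otimes\nu,Y\otimes\nu)$. Suppose a tensor ideal $I$ contains an element with a nonzero component $\varphi_\lambda$. Tensor it with a strand coloured by $\lambda^*$ that runs once around the annulus. The cable $\nu$ becomes $\lambda^*\otimes\nu$, which contains $\one$ only for $\nu=\lambda$. The new component at the empty partition is a nonzero multiple of the morphism obtained from $\varphi_\lambda$ by bending its two $\lambda$-legs, so it is nonzero.

We now remove the other components one at a time. For a polynomial $p$, add a strand $V$, insert $p$ of its double braiding with the cable, and close it up. This preserves $I$ and multiplies the $\nu$-component by $\sum_{\nu'}p(y_{\nu'})\dim\nu'/\dim\nu$. A nonempty $\nu$ has at least two addable boxes. So we can choose $p$ vanishing at $1$ and at all but exactly one of the $y_{\nu'}$. The scalar is then nonzero for $\nu$ and zero for the empty partition. Subtracting this scalar from the operator gives an operator that kills the $\nu$-component and rescales the empty one by a nonzero factor.

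Hence $I$ contains a nonzero morphism of $\cK$. Since $\cK$ is semisimple with nonzero dimensions, $I$ contains $1_\one$.
\end{proof}

\subsection{A classical model}

Negating the crossings gives an isomorphism $\AK(z,t)\cong\AK(-z,-t)$. So, replacing $q$ by $q^{-1}$ if necessary, the remaining case is
\[
    t=q^{\delta-1},\qquad\delta\in\Z,
\]
which we assume from now on. We write $\cB$ for $\cB_\delta$, and $q=\exp(\pi\mathrm{i}\hbar)$ with $\hbar\in\C\setminus\Q$.

Let $\cG$ be the symmetric monoidal category obtained from $\cB$ by adjoining an automorphism $x$ of $V$ that slides through crossings and satisfies $\ev\circ(x\otimes x)=\ev$. We think of $x$ as a generic orthogonal matrix. Put $p_j=\tr x^j=p_{-j}$. Then
\[
    \Lambda:=\End_\cG(\one)=\C[p_1,p_2,\dotsc],
\]
and each morphism space has a $\Lambda$-basis of Brauer diagrams with a power of $x$ on each arc. For $Z=V^{\otimes n}$, write $x_Z=x^{\otimes n}$. Cutting at each occurrence of $x$ shows that
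\begin{equation}\label{eq:coendG}
    \int^{Z\in\cB}\Hom_\cB(X\otimes Z,Y\otimes Z)\xrightarrow{\ \cong\ }\Hom_\cG(X,Y),
    \qquad[\varphi]\mapsto\tr_Z\big((1_Y\otimes x_Z)\varphi\big).
\end{equation}

\begin{defin}
For $f=[\varphi]\colon X\to Y$, put $\partial f=[\Omega_{V,Z}(1_V\otimes\varphi)]\colon V\otimes X\to V\otimes Y$. A \emph{differential ideal} of $\cG$ is a tensor ideal that is stable under $\partial$.
\end{defin}

The map $\partial$ is well defined since $\Omega$ is natural. Inserting vectors $v,w$ at the two ends of the new strand gives the derivative of $f$ in the direction $x\mapsto x(1+\epsilon\xi)$, where $\xi$ is the skew operator $v\wedge w$. Since $\Omega_{V,Z}$ commutes with $x\otimes x_Z$, moving it around the trace gives
\begin{equation}\label{eq:otherside}
    [(1_V\otimes\varphi)\Omega_{V,Z}]=(x\otimes1)\,\partial f\,(x^{-1}\otimes1).
\end{equation}
Combining this with the naturality of $\Omega$, we obtain
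\begin{equation}\label{eq:strong}
    \Omega_{V,Y}(1_V\otimes f)-(1_V\otimes f)\Omega_{V,X}
    =(x\otimes1)\,\partial f\,(x^{-1}\otimes1)-\partial f.
\end{equation}
Tensor ideals of $\cG$ are the families closed under the analogues of (a) and (c) in Lemma~\ref{lem:moves}. By \eqref{eq:otherside}, such an ideal is differential if and only if it is also closed under
\begin{enumerate}
    \item[(b$'$)] $\varphi\mapsto\alpha\varphi\beta$, where $\alpha$ (resp.\ $\beta$) lies in the algebra generated by the operators $\Omega$ between the strands of $Y$ (resp.\ $X$) and $Z$.
\end{enumerate}

We compare $\cB$ with $\cK$ using Drinfeld's associator \cite{Dri90}. The operators $\Omega_{X,Y}$ have integer eigenvalues, since they are integer combinations of commuting sums of Jucys--Murphy elements and $\delta\in\Z$. For objects $X_1,X_2,X_3$, put $S=\Omega_{X_1,X_2}$ and $T=\Omega_{X_2,X_3}$, and consider the equation
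\begin{equation}\label{eq:KZ}
    \frac{d\Psi}{dw}=\hbar\left(\frac{S}{w}+\frac{T}{w-1}\right)\Psi
\end{equation}
with values in the finite-dimensional algebra generated by $S$ and $T$. Let $\Psi_0\sim w^{\hbar S}$ and $\Psi_1\sim(1-w)^{\hbar T}$ be the normalized solutions at $0$ and $1$, and let $\Phi=\Psi_1^{-1}\Psi_0$. As a function of $\hbar$, the element $\Phi$ is holomorphic outside a discrete set of nonzero rational numbers. By Drinfeld's theorem and analytic continuation, the associator $\Phi$ and the braiding $\sigma q^{\Omega}$ make $\cB$ into a braided monoidal category $\cB^\hbar$. It has the same bifunctor $\otimes$ as $\cB$.

\begin{lem}\label{lem:RH}
For any bracketing of $X_1\otimes\dotsb\otimes X_r$ in $\cB^\hbar$, the span of the pure braids on $r$ strands equals the algebra generated by the $\Omega_{X_i,X_j}$. This algebra contains all rebracketing isomorphisms.
\end{lem}

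\begin{proof}
Pure braids and associators lie in the algebra generated by the $\Omega_{X_i,X_j}$, by construction. For the converse, first take $r=3$. Let $\mathcal{A}$ be the algebra generated by $S$ and $T$. Let $\mathcal{P}\subseteq\mathcal{A}$ be the subalgebra generated by the pure braids $q^{2S}$ and $\Phi^{-1}q^{2T}\Phi$, which generate the monodromy of $\Psi_0$.

The subspaces $\Psi_0(w)\mathcal{P}$ form a flat subbundle of the trivial bundle with fibre $\mathcal{A}$ over $\mathbb{P}^1\setminus\{0,1,\infty\}$. As the singularities are regular, it extends to a subbundle over $\mathbb{P}^1$ preserved by the logarithmic connection. Its degree is, up to sign, the sum of the traces of its residues. These residues are restrictions of $\hbar S$, $\hbar T$ and $-\hbar(S+T)$, so the degree lies in $\Z\cap\hbar\Z=\{0\}$. A subbundle of degree zero in a trivial bundle is constant. Thus $\Psi_0(w)\mathcal{P}$ is a fixed subspace that is stable under left multiplication by $S$ and $T$ and contains a unit. Hence $\mathcal{P}=\mathcal{A}$, and in particular $\Phi\in\mathcal{P}$.

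For general $r$, apply this to three consecutive blocks of factors. It shows that an elementary rebracketing conjugates the span of the pure braids by one of its own elements. So this span does not depend on the bracketing. It contains $q^{2\Omega}$ for any two adjacent blocks, and hence $\Omega$ itself, because $q$ is not a root of unity. Each $\Omega_{X_i,X_j}$ is a difference of such operators.
\end{proof}

\begin{prop}\label{prop:KZ}
There is a braided monoidal equivalence $\cK\to\cB^\hbar$ sending $V$ to $V$.
\end{prop}

\begin{proof}
Put $R=\sigma q^{\sigma-e}\in\End_\cB(V\otimes V)$. Then $\ev\circ R=t^{-1}\ev$. Computing modulo the ideal $\C e$ shows that $R-R^{-1}=z(1-ce)$ for a scalar $c$. Send the cap to $\ev$ and the cup to $c\cdot\coev$. The first two relations in \eqref{eq:K} hold, and they imply the third.

Naturality of the braiding gives $(1\otimes\ev)(R^{\pm1}\otimes1)=(\ev\otimes1)(1\otimes R^{\mp1})$, with associators understood. Subtracting these two equations yields
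\[
    1\otimes\ev+\ev\otimes1=cs\,(\ev\otimes1)+cs'\,(1\otimes\ev),
\]
where $s,s'$ are the two zigzag scalars of $\ev$ and $\coev$. For small $\hbar$, the two morphisms on the right are independent, so $cs=cs'=1$. By analytic continuation this holds for all $\hbar\notin\Q$. We thus have a braided monoidal functor.

By Lemma~\ref{lem:RH}, its image contains all operators $\Omega$ and all associators. It therefore contains the crossings, caps and cups of $\cB$ in every position, and so the functor is full. It is faithful because the morphism spaces of $\cK$ are spanned by tangles indexed by Brauer diagrams.
\end{proof}

\begin{rem}
For formal $\hbar$, Proposition~\ref{prop:KZ} goes back to Le and Murakami \cite{LM96}. A Drinfeld--Kohno theorem for Deligne categories is discussed in \cite{EMVZ25}. The degree argument in Lemma~\ref{lem:RH} is a standard one for Fuchsian systems.
\end{rem}

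\begin{prop}\label{prop:transfer}
There are linear isomorphisms $\Hom_\AK(X,Y)\cong\Hom_\cG(X,Y)$ that identify $\cK$ with $\cB$, identify the ring $\End_\AK(\one)$ with $\Lambda$, and identify the tensor ideals of $\AK$ with the differential ideals of $\cG$.
\end{prop}

\begin{proof}
The coends \eqref{eq:coend} and \eqref{eq:coendG} depend only on the linear category and the bifunctor $\otimes$. So Proposition~\ref{prop:KZ} identifies them. On $\End(\one)$, both products are given by $[\varphi][\psi]=[\varphi\otimes\psi]$.

For each fixed $\varphi$, Lemma~\ref{lem:RH} shows that the moves (b) in $\cB^\hbar$ produce the same elements as the moves (b$'$) in $\cB$. Move (a) in $\cB^\hbar$ differs from move (a) in $\cB$ by associators applied to its output, and move (c) differs by associators applied to its input. These associators are moves of type (b$'$). Now apply Lemma~\ref{lem:moves}.
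\end{proof}

\begin{prop}\label{prop:H}
Under Proposition~\ref{prop:transfer}, the series $H(w)$ defined by \eqref{eq:H} corresponds to $\exp\big(\sum_{j\ge1}p_jw^j/j\big)$.
\end{prop}

\begin{proof}
Equation \eqref{eq:H} determines $H$, since $q$ is not a root of unity. So we must check that the exponential satisfies it. After clearing denominators, each coefficient of this identity is holomorphic in $\hbar$, and its Taylor coefficients at $\hbar=0$ are polynomial in $\delta$. We may therefore take $\hbar$ formal and $\delta=N$ large compared with the coefficient in question.

By the Drinfeld--Kohno theorem, $\cB^\hbar$ then maps to modules over the quantum group of $\mathfrak{so}_N$, on which $\AK$ acts. By the usual formula for the Hopf link, an element of $\Lambda$ acts on the simple module of highest weight $\mu$ by its value at $q^{2(\mu+\rho)}$. These points are Zariski dense in the maximal torus, so it suffices to compare the two sides on these modules. For $\mu=0$, the dot acts by $t$, and both sides equal
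\[
    t\,\frac{(u+q)(u-q^{-1})(u-t^{-1})}{(u+q^{-1})(u-q)(u-t)}.
\]
Adding a box of content $c$ to $\mu$ replaces a pair of eigenvalues $(q^{-1}y)^{\pm1}$ of $q^{2(\mu+\rho)}$ by $(qy)^{\pm1}$, where $y=tq^{2c}$ is the corresponding eigenvalue of the dot. This multiplies the right side of \eqref{eq:H} by
\[
    \frac{(u-y)^2(u-q^2y^{-1})(u-q^{-2}y^{-1})}{(u-y^{-1})^2(u-q^2y)(u-q^{-2}y)}.
\]
By the bubble slide relation \cite[Prop.~3.9]{SW24}, it multiplies $\bO(u)$ by the same factor.
\end{proof}

%=======================================================
\section{Ideals of bubbles\label{sec:bubbles}}
%=======================================================

For a differential ideal $I$ of $\cG$, write $I(X)=I\cap\Hom_\cG(X,\one)$. By duality, these spaces determine $I$. In this section we find all possibilities for the ideal $I(\one)$ of $\Lambda$.

\subsection{Fock space}

The universal orthogonal characters
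\begin{equation}\label{eq:JT}
    o_\mu=\det\left(h_{\mu_i-i+j}-h_{\mu_i-i-j}\right)_{1\le i,j\le k},\qquad k\ge\ell(\mu),
\end{equation}
form a basis of $\Lambda$ indexed by partitions \cite{KT87}. For large $N$, they specialize to irreducible characters of $\mathrm{O}(N)$. The product $h_1o_\mu$ is the sum of the $o_\nu$ over all $\nu$ obtained from $\mu$ by adding or removing a box.

Define an operator on $\Lambda$ by $\Delta[\varphi]=\frac12\tr_V[\Omega_{V,Z}^2(1_V\otimes\varphi)]$. It preserves $I(\one)$. For $\delta=N$ it is the Casimir operator on class functions of $\mathrm{O}(N)$, and its matrix entries are polynomial in $\delta$. Hence
\[
    \Delta o_\mu=\sum_{\square\in\mu}\big(2c(\square)+\delta-1\big)\,o_\mu ,
\]
where $c$ denotes the content. For $s\in\Z+\frac\delta2$, let $B_s$ be the part of multiplication by $h_1$ that raises the eigenvalue of $\Delta$ by $2s+1$. Since $\Delta$ is diagonalizable, \emph{$I(\one)$ is stable under every $B_s$.}

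Let $N\in\Z+\frac\delta2$ with $N\ge\frac{|\delta|}{2}+2$, and put $k=N+\frac\delta2$. Let $U_N$ have basis $v_s$, where $s\in\Z+\frac\delta2$ and $|s|\le N$. Let $\Lambda_N$ be the span of the $o_\mu$ with $\ell(\mu)\le k$ and $\mu_1-1+\frac\delta2\le N$. We identify
\[
    \Lambda_N=\textstyle\bigwedge^kU_N,\qquad
    o_\mu=v_{s_1}\wedge\dotsb\wedge v_{s_k},\qquad s_i=\mu_i-i+\tfrac\delta2 .
\]
The inclusion $\Lambda_N\subset\Lambda_{N+1}$ is the wedge product with $v_{-N-1}$. Adding or removing a box moves one index by $\pm1$, and moving $s$ to $s'$ raises the eigenvalue of $\Delta$ by $s'^2-s^2$. Thus, for $-N\le s<N$, the operator $B_s$ acts on $\Lambda_N$ as the sum of matrix units
\[
    E_{s+1,s}+E_{-s-1,-s}\in\mathfrak{gl}(U_N).
\]
It preserves the subspaces $U_N^\pm$ spanned by the vectors $u_s^\pm=v_s\pm v_{-s}$.

For an integer $m$, put
\[
    \rho_+(m)=\left\lfloor\tfrac m2\right\rfloor,\qquad
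    \rho_-(m)=\left\lfloor\tfrac{m-1}2\right\rfloor,\qquad
    a_\pm=\max\big(0,\rho_\pm(\delta)\big).
\]
Then $\Lambda_N$ is the direct sum of the spaces
\[
    \Lambda^{a,b}=\textstyle\bigwedge^aU_N^+\otimes\bigwedge^bU_N^-,\qquad a+b=k,
\]
and $\Lambda^{a,b}\ne0$ exactly when $a\ge a_+$ and $b\ge a_-$. Note that $a+b$ determines $N$. For $a\ge a_+$ and $b\ge a_-$, define
\[
    M_{a,b}=\sum_{a'\ge a,\ b'\ge b}\Lambda^{a',b'}\subseteq\Lambda,\qquad
    M^+_a=M_{a,a_-},\qquad M^-_b=M_{a_+,b}.
\]

\begin{prop}\label{prop:fock}
Every nonzero subspace of $\Lambda$ stable under all $B_s$ is one of the $M_{a,b}$. We have $M_{a,b}=M_a^+\cap M_b^-$, and $M_{a,b}\subseteq M_{a',b'}$ if and only if $a\ge a'$ and $b\ge b'$.
\end{prop}

\begin{proof}
For $0<s<N$, the operators $B_s$ and $B_{-s-1}$ raise and lower the index of $u^+_\bullet$ and $u^-_\bullet$ simultaneously. They generate a diagonally embedded special linear Lie algebra. If $\delta$ is odd, then $B_{-1/2}$ acts by $\pm1$ on $u^\pm_{1/2}$ and kills the other basis vectors. If $\delta$ is even, then $B_0$ and $B_{-1}$ kill $U_N^-$ and connect $u_0^+$ with $u_1^+$. Taking brackets shows that, in both cases, the Lie algebra generated contains $\mathfrak{sl}(U_N^+)\oplus\mathfrak{sl}(U_N^-)$. For odd $\delta$, it also contains the element $(1,-1)$. So the nonzero summands $\Lambda^{a,b}$ of $\Lambda_N$ are simple and pairwise nonisomorphic.

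Since $v_{-N-1}=\frac12(u_{N+1}^+-u_{N+1}^-)$, we have $\Lambda^{a,b}\subseteq\Lambda^{a+1,b}\oplus\Lambda^{a,b+1}$. Moreover, if an element of $\Lambda_N$ has nonzero component in $\Lambda^{a,b}$, then as an element of $\Lambda_{N+1}$ it has nonzero components in both $\Lambda^{a+1,b}$ and $\Lambda^{a,b+1}$. It follows that $M_{a,b}\cap\Lambda_N$ is the sum of the summands $\Lambda^{a',b'}$ of $\Lambda_N$ with $a'\ge a$ and $b'\ge b$. This gives the last two assertions.

Let $M\ne0$ be stable, and let $\Sigma$ be the set of $(a',b')$ with $0\ne\Lambda^{a',b'}\subseteq M$. Then $M$ is the sum of these spaces, and $\Sigma$ is closed under increasing either coordinate. Let $a$ and $b$ be the least first and second coordinates occurring in $\Sigma$. Then $\Sigma$ contains every $(a',b')$ with $a'\ge a$, $b'\ge b$ and $a'+b'$ large. Hence $M=M_{a,b}$.
\end{proof}

\begin{rem}
The operators $B_s$ give the classical limit of the iquantum group action that underlies categorification by Brauer algebras; see \cite{ES18,RS20}. In skein-theoretic terms, $\Lambda$ is the skein module of the solid torus, viewed as a module over the skein algebra of the torus, as in \cite{MPS23}.
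\end{rem}

\subsection{Components of supergroups}

For $m\in\mathbb{M}$ and a sign $\eta$, let $G_m^\eta=\{x\in G_m:\Ber(-x)=\eta1\}$. This is a connected component of $G_m$, except that $G_0^-$ is empty. Every morphism $X\to Y$ in $\cG$ defines a conjugation-equivariant function from $G_m$ to the linear maps $X\to Y$. Let $P_m^\eta$ consist of the morphisms that vanish on $G_m^\eta$. This is a differential ideal, since $\partial$ acts by vector fields.

\begin{prop}\label{prop:minors}
Suppose $G_m^\eta$ is nonempty, and put $\rho=\rho_\eta(m)$. Then $P_m^\eta(\one)=M^\eta_{\rho+1}$. This is a prime ideal of $\Lambda$, generated by the minors of $A^\eta$ of size $\rho+1$.
\end{prop}

\begin{proof}
Define linear maps $w_j\colon U_N\to\Lambda$ by $w_j(v_s)=h_{s-\delta/2+j}-h_{s-\delta/2-j}$. By \eqref{eq:JT}, the element $u_1\wedge\dotsb\wedge u_k$ of $\Lambda_N$ is $\det(w_j(u_i))$. Also $w_j(u_s^\pm)=A^\pm_{s-\delta/2,j}$. So $\Lambda^{a,b}$ is spanned by determinants with $a$ rows from $A^+$ and $b$ rows from $A^-$. Laplace expansion gives
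\begin{equation}\label{eq:laplace}
    M^\eta_a\subseteq\big(\text{ideal of $\Lambda$ generated by the $a\times a$ minors of $A^\eta$}\big).
\end{equation}
Conversely, suppose that $A^\eta$ has rank at least $a$ at a point of $\operatorname{Spec}\Lambda$. For large $N$, choose $a$ independent rows among the $(w_j(u^\eta_s))_{j\le k}$. The rows of both signs together have rank $k$, since $o_\varnothing=1$. So we can extend our choice to a nonzero $k\times k$ determinant. Thus $M^\eta_a$ does not vanish at this point.

Now let $x$ be a general point of the underlying variety of $G_m^\eta$. Its eigenvalues $x_1,\dotsc,x_m$ on the even part of $V$ are distinct, and differ from those on the odd part. Apart from $\pm1$, they form $\rho$ pairs of mutually inverse numbers. The rational function $H(w)=\Ber(1-wx)^{-1}$ satisfies $H(w^{-1})=\eta w^\delta H(w)$ and has simple poles at the $x_i^{-1}$. Subtracting its expansion at $\infty$ from its expansion at $0$ gives
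\[
    h_n-\eta h_{-\delta-n}=\sum_{i=1}^mc_ix_i^n\qquad(n\in\Z),
\]
with all $c_i\ne0$. Therefore
\[
    A^\eta_{n,j}=\sum_{i=1}^mc_ix_i^n\left(x_i^j-x_i^{-j}\right),
\]
and $A^\eta$ has rank exactly $\rho$ at $x$.

At such a point, $\operatorname{Ad}x-1$ is invertible on the odd part of the Lie superalgebra. So the conjugation map from the product of $G_m$ and the underlying variety of $G_m^\eta$ to $G_m^\eta$ is a submersion there. Consequently, an invariant function vanishes on $G^\eta_m$ if and only if it vanishes on the underlying variety. This variety is irreducible, so $P^\eta_m(\one)$ is prime. It contains the minors of size $\rho+1$, and hence $M^\eta_{\rho+1}$, but it does not contain $M^\eta_\rho$. By Proposition~\ref{prop:fock}, it equals $M^\eta_{\rho+1}$. The last assertion follows from \eqref{eq:laplace}.
\end{proof}

As $m$ varies over the elements of $\mathbb{M}$ with $G_m^\eta$ nonempty, $\rho_\eta(m)+1$ takes each value greater than $a_\eta$ exactly once. Also $M^\eta_{a_\eta}=\Lambda$. So every $M_{a,b}$ has the form $I(\one)$ for a differential ideal $I$.

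%=======================================================
\section{Detection of ideals by bubbles\label{sec:detect}}
%=======================================================

In this section we prove that a differential ideal $I$ is determined by $I(\one)$. We first show that a nonzero ideal forces a bound on the rank.

\begin{lem}\label{lem:close}
If $I$ is a nonzero tensor ideal of $\cG$, then $I(\one)\ne0$.
\end{lem}

\begin{proof}
Take $0\ne f\in I(V^{\otimes2n})$, and choose a matching that occurs in its expansion in the diagram basis. Close $f$ with cups along this matching, carrying $x^{K},x^{K^2},\dotsc,x^{K^n}$ for a large integer $K$. The terms with the chosen matching produce $n$ loops $p_j$ of large index, from which the exponents on the arcs can be recovered. Every other matching produces fewer than $n$ loops. So the result is nonzero.
\end{proof}

\begin{lem}\label{lem:rank}
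Every nonzero differential ideal $I$ contains $J_m$ for some $m$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:known}, it suffices to find a nonzero dotless morphism in $I$. Choose $0\ne P\in I(\one)$ and $d\ge1$ with $P\in\C[p_1,\dotsc,p_d]$. Introduce formal vectors $v_1,\dotsc,v_{2d+1}$. Let $\mathcal{S}$ be the polynomial ring over $\Lambda$ in the inner products $\langle v_a,x^kv_b\rangle=\langle v_b,x^{-k}v_a\rangle$. Let $\mathfrak{a}\subseteq\mathcal{S}$ be the ideal spanned by the values of the elements of the $I(V^{\otimes n})$ on vectors of the form $x^kv_a$. We claim that a power of the Gram determinant $\Gamma=\det(\langle v_a,v_b\rangle)$ lies in $\mathfrak{a}$. Its polarization is then a nonzero dotless element of $I$.

If not, there is a homomorphism from $\mathcal{S}/\mathfrak{a}$ to an algebraically closed field $\kappa$ that does not kill $\Gamma$. Let $\mathcal{V}$ be the $\kappa$-span of the symbols $x^kv_a$, modulo the radical of its bilinear form. This is a nondegenerate quadratic space of dimension at least $2d+1$, with an orthogonal automorphism $x$. Every element of $I(V^{\otimes n})$ vanishes on $\mathcal{V}$.

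Choose an isotropic $d$-plane $E$ in $\mathcal{V}$, and a nondegenerate subspace $W$ of finite dimension greater than $2d$ containing $E$ and $xE$. The variety of isotropic $d$-planes in $W$ is irreducible. So some such plane $E'$ pairs perfectly with both $E$ and $xE$.

Extend each $g\in\mathrm{SO}(W)$ by the identity on $W^\perp$, and put
\[
    p_j(xg)=p_j+\tr\big((xg)^j-x^j\big),
\]
where the operator inside the trace has finite rank. Substituting these into $P$ gives a regular function of $g$. Its derivatives at $g=1$ are values of the elements $\partial^nP\in I$, so they all vanish. Hence the function is zero.

For $D\in\mathrm{GL}(E)$ and $\tau\in\kappa^\times$, let $g$ act on $E$ by $\tau D$, on $E'$ by the inverse transpose, and trivially on $(E\oplus E')^\perp$. Then
\[
    p_j(xg)=\tau^j\tr\big((CD)^j\big)+(\text{lower powers of }\tau),
\]
where $C\in\End(E)$ is $x$ followed by the orthogonal projection to $E\oplus E'$ and the projection to $E$. It is invertible, since $E'$ pairs perfectly with $xE$. Give $p_j$ degree $j$. The leading coefficient in $\tau$ shows that the top-degree part of $P$ vanishes at $(\tr L,\dotsc,\tr L^d)$ for all $L\in\mathrm{GL}(E)$. These $d$ functions are algebraically independent, which is a contradiction.
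\end{proof}

\begin{prop}\label{prop:detect}
If $I'\subsetneq I$ are differential ideals, then $I'(\one)\ne I(\one)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:close}, we may assume that $I'\ne0$. Put $M(X)=I(X)/I'(X)$. This is a nonzero contravariant functor on $\cB$, and we must show that $M(\one)\ne0$.

\smallskip
\emph{Step 1: passage to a supergroup.}
By Lemma~\ref{lem:rank}, there is a least $m\in\mathbb{M}$ with $J_m\otimes I\subseteq I'$. Put $G=G_m$, and let $G^\circ$ be its identity component, $\fg$ its Lie superalgebra, and $\cO(G)$ its coordinate ring. The functor $M$ factors through $\cB/J_m$. By Theorem~\ref{thm:known}, the Karoubi envelope of $\cB/J_m$ is the full subcategory of $\Rep G$ on the summands of sums of tensor powers of $V$.

The category $\Rep G$ has enough projectives, and they are also injective. Since $V$ is faithful and self-dual, every projective is a subquotient, and hence a summand, of a sum of tensor powers. Restricting $M$ to projectives, we get a rational $G$-module $\overline M$ with
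\[
    M(Q)=\Hom_G(Q,\overline M)\qquad\text{for all projective }Q.
\]
The morphisms factoring through projectives give a tensor ideal of $\cB$ strictly containing $J_m$. By the minimality of $m$, there are a projective $Q$ and an element $f\in M(X)$ with $1_Q\otimes f\ne0$. This is an element of $M(Q^*\otimes Q\otimes X)$, so $\overline M\ne0$.

Tensoring with $\ev\circ(1\otimes x)$, and applying $\partial$, give two natural maps $M(X)\to M(V\otimes V\otimes X)$. They induce two $G$-maps $V\otimes V\otimes\overline M\to\overline M$, and identities between the natural maps pass to $\overline M$. The relations of $\cG$ say that the first map makes $\overline M$ into a module over $\cO(G)$, equivariant for conjugation. The commutation relations of the operators $\Omega$ say that the second is an action of $\fg$. We call it the \emph{translation action}. By the Leibniz rule, it is compatible with the action of $\fg$ on $\cO(G)$ by right translation.

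\smallskip
\emph{Step 2: the translation action is integrable.}
For vectors $v,w$ of equal parity, the even operator $\xi=v\wedge w$ on $V$ satisfies $\xi^3=c\xi$. Here $c=\langle v,w\rangle^2-\langle v,v\rangle\langle w,w\rangle$ in the even case, and $c=\langle v,w\rangle^2$ in the odd case. Hence
\begin{equation}\label{eq:integrable}
    \xi\prod_{j=1}^l(\xi^2-j^2c)=0\qquad\text{on }V^{\otimes i},\ i\le l.
\end{equation}
This calculation is valid for every $G_{m'}$, with coefficients in any Grassmann algebra. Since $\bigcap_{m'}J_{m'}=0$, its polarization in $v$ and $w$ is an identity in $\cB$. The polarization is symmetric in the even case and antisymmetric in the odd case.

Let $M_l$ be the subfunctor of $M$ formed by the images of the $[\varphi]\in I$ whose cable involves only tensor powers of degree at most $l$. It is stable under $\partial$, which acts through the cable. So \eqref{eq:integrable} holds for the translation action on $\overline{M_l}$, and $\overline M$ is the union of these submodules. The operators $\xi$ span the even part of $\fg$, which therefore acts locally finitely. The standard basis of a Cartan subalgebra consists of operators $\xi$ with $c=1$, so it acts diagonalizably with integer eigenvalues. Thus the translation action integrates to $G^\circ$.

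Each nonempty $G^\eta$ is a torsor for $G^\circ$. The fundamental theorem of Hopf modules now gives
\begin{equation}\label{eq:hopf}
    \overline M=\bigoplus_\eta\cO(G^\eta)\otimes S^\eta ,
\end{equation}
where $S^\eta$ is the space of translation invariants in the part of $\overline M$ supported on $G^\eta$.

\smallskip
\emph{Step 3: $\overline M$ has a nonzero invariant for the original action of $G$.}
This action preserves each $S^\eta$. Its derivative is given by the operators $\Omega_{V,X}$. By \eqref{eq:strong}, it is a combination of translation operators followed by multiplication by functions. So $G^\circ$ acts trivially on $S^\eta$. Choose $0\ne s\in S^\eta$, for some $\eta$, on which $G$ acts either trivially or by the character $\Ber$. In the first case we are done, so suppose that $m>0$ and $G$ acts by $\Ber$.

Since $\Hom_\cG(V^{\otimes n},\one)=0$ for odd $n$, the element $-1\in G$ acts trivially on $\overline M$. Hence $m$ is even, say $m=2r$. Next, every $f\in\Hom_\cG(X,\one)$ satisfies $f\circ x_X=f$. So the coaction $\overline M\to\cO(G)\otimes\overline M$ for the original action, followed by multiplication, is the identity. Thus $\Ber(x)s=s$, and \eqref{eq:hopf} gives $G^\eta=G^\circ$.

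Let $Y_+$ and $Y_-$ be the two simple summands of $\bigwedge^r\C^{2r}$ as an $\mathrm{SO}(2r)$-module. Induce them from the even subgroup of $G^\circ$ to $G^\circ$, and let $y\in\cO(G^\circ)$ be the difference of the resulting supercharacters. It is nonzero on the maximal torus. The other component of $G$ interchanges $Y_+$ and $Y_-$, so $y$ transforms by $\Ber$ under conjugation. Then $ys$ is invariant, and it is nonzero by \eqref{eq:hopf}.

\smallskip
\emph{Step 4: lifting to $M(\one)$.}
Let $0\ne u\in\overline M$ be invariant. Let $Q$ be the projective module induced from the trivial module of the even subgroup, and let $\theta\in\cO(G)$ be its supercharacter. On the underlying variety, $\theta$ is the determinant of $1-\operatorname{Ad}x$ on the odd part of $\fg$. This is nonzero on every component, so $\theta$ is not a zero divisor in $\cO(G)$. By \eqref{eq:hopf}, we have $\theta u\ne0$.

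Multiplying $u$ by matrix coefficients gives a $G$-map $Q\otimes Q^*\to\overline M$. Since $Q\otimes Q^*$ is projective, this is an element $f\in M(Q\otimes Q^*)$. Then $f\circ\coev_Q$ belongs to $M(\one)$, and its image under the natural map $M(\one)\to\Hom_G(\one,\overline M)$ is $\theta u$. So $M(\one)\ne0$.
\end{proof}

Applying Proposition~\ref{prop:detect} to $I_1\cap I_2\subseteq I_1$ gives the following.

\begin{cor}\label{cor:detect}
For differential ideals $I_1$ and $I_2$, we have $I_1\subseteq I_2$ if and only if $I_1(\one)\subseteq I_2(\one)$.
\end{cor}

%=======================================================
\section{The classification and categorical actions\label{sec:main}}
%=======================================================

We now return to $\AK$, using the identifications of Proposition~\ref{prop:transfer}. Recall that $I^\pm_a$ is the tensor ideal generated by the $a\times a$ minors of the matrix \eqref{eq:A}, where the minor of size zero is $1$. A proper tensor ideal $P$ is \emph{prime} if $I_1\otimes I_2\subseteq P$ implies $I_1\subseteq P$ or $I_2\subseteq P$.

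\begin{theo}\label{thm:main}
Suppose that $q\in\C^\times$ is not a root of unity and $t=q^{\delta-1}$ with $\delta\in\Z$.
\begin{enumerate}
    \item The nonzero tensor ideals of $\AK$ are the $I^+_a\cap I^-_b$ with $a\ge a_+$ and $b\ge a_-$. We have $I^+_a\cap I^-_b\subseteq I^+_{a'}\cap I^-_{b'}$ if and only if $a\ge a'$ and $b\ge b'$. Moreover, $I^\pm_{a_\pm}=\AK$ and $I^+_a+I^-_b=\AK$.
    \item If $G^\eta_m$ is nonempty, then $I^\eta_{\rho_\eta(m)+1}=P^\eta_m$. These ideals, together with zero, are exactly the prime tensor ideals.
    \item Every tensor ideal is generated by one element of $\End_\AK(\one)$.
\end{enumerate}
\end{theo}

\begin{proof}
By Propositions~\ref{prop:H} and~\ref{prop:minors}, the ideal $I^\eta_{\rho_\eta(m)+1}$ is contained in $P^\eta_m$ and contains $P^\eta_m(\one)$. So the two ideals are equal, by Corollary~\ref{cor:detect}. By \eqref{eq:laplace}, we also have $I^\eta_{a_\eta}=\AK$. Therefore
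\[
    (I^+_a\cap I^-_b)(\one)=M_{a,b}\qquad\text{for all }a\ge a_+,\ b\ge a_-.
\]
Part (a) now follows from Proposition~\ref{prop:fock} and Corollary~\ref{cor:detect}.

If $I$ is zero or one of the $P^\eta_m$, then $I(\one)$ is a prime ideal of $\Lambda$. So $I$ is prime, by Corollary~\ref{cor:detect}. Every other proper ideal is the intersection of two strictly larger ones, and so is not prime. This proves (b).

For (c), take $N$ large, and let $f\in\Lambda_N\cap M_{a,b}$ have nonzero components in $\Lambda^{a,k-a}$ and $\Lambda^{k-b,b}$. By Proposition~\ref{prop:fock}, the bubbles in $\langle f\rangle$ are exactly $M_{a,b}$. Hence $\langle f\rangle=I^+_a\cap I^-_b$.
\end{proof}

For example, let $t=q^{-1}$, so that $\delta=0$. Then $\AK$ has exactly two maximal tensor ideals, $I^+_1$ and $I^-_1$. The first corresponds to the trivial group and contains $h_2=\frac12A^+_{0,2}$. The second corresponds to the nonidentity component of $\OSp(2|2)$ and contains $h_2-2=A^-_{1,1}$. It is not generated by dotless morphisms, as the next result shows.

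By Proposition~\ref{prop:KZ}, the nonzero proper tensor ideals of $\cK$ correspond to the $J_m$, and we use the same notation for them.

\begin{cor}\label{cor:sft}
For $m\in\mathbb{M}$, we have $\langle J_m\rangle=P^+_m\cap P^-_m$ in $\AK$. In other words, a morphism lies in $\langle J_m\rangle$ if and only if the corresponding function on $G_m$ is zero.
\end{cor}

\begin{proof}
A dotless morphism gives a constant function on each supergroup. So $\langle J_m\rangle$ lies in $P^+_m\cap P^-_m$. Since $J_m\not\subseteq J_{m+2}$, it lies in neither $P^+_{m+2}$ nor $P^-_{m+2}$. Now apply Theorem~\ref{thm:main}.
\end{proof}

Finally, we state what the classification says about categorical actions. The morphisms that act by zero on a module category form a tensor ideal, and the action is \emph{faithful} if this ideal is zero.

\begin{cor}
Let $\mathcal{R}$ be a nonzero module category over $\AB_\delta$, with $\delta\in\C$, or over $\AK$, with $t\in\C^\times$ arbitrary and $q$ not a root of unity.
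\begin{enumerate}
    \item The action is faithful if and only if the dotless subcategory acts faithfully. This is automatic if $\delta\notin\Z$, respectively $t\notin\pm q^\Z$.
    \item If $\mathcal{R}$ is a cyclotomic Brauer or Kauffman category, then the action is faithful.
    \item In the Kauffman case, suppose that $t=q^{\delta-1}$, that $\mathcal{R}$ is additive and idempotent complete, and that the action is not faithful. Then $\mathcal{R}=\mathcal{R}^+\oplus\mathcal{R}^-$ as module categories, where the annihilator of $\mathcal{R}^\pm$ is one of the ideals $I^\pm_a$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Corollary~\ref{cor:brauer}, Theorem~\ref{thm:generic} and Lemma~\ref{lem:rank}.

For (b), a nonzero cyclotomic quotient is isomorphic to one with admissible parameters, by \cite[Cors.~6.4 and~7.4]{SW24}. In such a quotient, the dotless basis diagrams are linearly independent, by \cite[Th.~C]{RS19} and \cite[Th.~1.12]{GRS22}. So (a) applies.

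In (c), the annihilator is some $I^+_a\cap I^-_b$. Since $I^+_a+I^-_b=\AK$, the quotient of $\AK$ by the annihilator is the product of the monoidal categories $\AK/I^+_a$ and $\AK/I^-_b$. The two resulting idempotent bubbles split $\mathcal{R}$.
\end{proof}

\begin{rem}
Two-valued signs have appeared in related settings. The constant term of the minimal polynomial of the dot on a brick has two possible values, by \cite[Th.~5.6]{SW24}. Pyatov and Ogievetsky \cite{PO25} study reciprocal relations for orthogonal quantum matrix algebras, in which the components of $\mathrm{O}(m)$ also play a role. Theorem~\ref{thm:main} shows that, for relations holding throughout an action of $\AK$, the sign is the only invariant of a prime ideal not already visible in $\cK$.
\end{rem}

\end{document}
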